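# Directed self-assembly at temperature 1 is polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doty, Patitz and Summers proved that a directed, pumpable, temperature-1 tile system assembles a finite union of sets $b+\mathbb Nu+\mathbb Nv$. Later work removed the pumpability hypothesis, using an exponential pumping bound. We show that polynomially bounded base points suffice, with periods of norm at most the number of tile types. The description is computable in polynomial time. We also show that every non-directed system has a conflict within polynomial distance of its seed, so directedness is decidable in polynomial time.

## 1. Introduction

Let $\mathcal T=(T,\sigma,1)$ be a system in Winfree's abstract Tile Assembly Model on $\mathbb Z^2$. Its seed $\sigma$ is a finite stable assembly over $T$ containing the origin. The system is *directed* if it has exactly one terminal assembly. Put $n=|T|$ and $m=|T|+|\sigma|$. We use the maximum norm and write $B_r=[-r,r]^2$.

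**Previous results.**

- Doty, Patitz and Summers [3] proved that directed, pumpable systems weakly self-assemble only finite unions of sets $b+\mathbb Nu+\mathbb Nv$.
- Meunier, Regnault and Woods [8] proved that a producible path of width or height at least $(8|T|)^{4|T|+1}(5|\sigma|+6)$ can be pumped or blocked. They listed the decidability of directedness as an open question.
- Meunier and Regnault [7] used that lemma to remove the pumpability hypothesis from [3], and gave a polynomial description of doubly periodic terminal assemblies. Durand-Lose, Hoogeboom and Jonoska [4] gave another route to the classification, with a terminating procedure for finding a description.
- Ivanov and Regnault [6] bounded the width and height by $7|\sigma|+58|T|+30$ when the system is directed and its terminal assembly is *finite*.

To my knowledge, no polynomial bound was known for general infinite terminal assemblies or for deciding directedness.

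**Theorem.** *There is an absolute constant $C$ such that the following hold for every system $\mathcal T=(T,\sigma,1)$.*

1. *If $\mathcal T$ is not directed, then two producible assemblies contained in $B_{m^C}$ place different tile types in the same cell.*
2. *If $\mathcal T$ is directed, with terminal assembly $\alpha$, then for each $t\in T$ the set $\alpha^{-1}(t)$ is a union of sets*
$$b+\mathbb Nu+\mathbb Nv,\qquad |b|\le m^C,\quad |u|,|v|\le |T|.$$
*Hence so is every set that weakly self-assembles in $\mathcal T$.*
3. *A polynomial-time algorithm decides whether $\mathcal T$ is directed and, if so, outputs such a description.*

The period bound is sharp, as shown by $n$ types that bind cyclically in a row.

It follows that, for directed systems, the tile at a position given in binary is computable in polynomial time. It also follows that weakly assembling a finite set of diameter $D$ in a directed system with a one-tile seed requires $D^{\Omega(1)}$ tile types, even when the terminal assembly may be infinite. In three dimensions, by contrast, directed temperature-1 systems simulate Turing machines [2].

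I have not optimized $C$, and for finite terminal assemblies [6] gives a better bound. The question from [3] of which sets weakly self-assemble in non-directed systems is not settled here.

**Methods and credit.** Visible crossings, spans and rightmost paths come from [8, 9], and a related method appears in [4]. The distinction between combs and periodic assemblies comes from [3]. Repeated types in periodic assemblies were exploited in [7]. The new ingredients are a counting argument that gives a polynomial pumping bound, and a structure argument that needs only the absence of conflicts near the seed.

## 2. Preliminaries

A *tile* is a cell of $\mathbb Z^2$ with a type. A set of tiles is *consistent* if it has at most one type in each cell. Connectivity always refers to bonds. A *walk* is a sequence of tiles in which consecutive tiles bind, and a *path* is a walk with no repeated cell.

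A walk is *legal* if it starts in $\sigma$ and its union with $\sigma$ is consistent. A *producible path* is a legal path that meets $\sigma$ only in its first tile. The tiles of producible assemblies are exactly the ends of legal walks, or equivalently of producible paths. A *conflict* is a pair of legal walks that place different types in one cell. The system is directed exactly when it has no conflict.

**Smallness.** A number is *small* if it is at most $m^c$ for an absolute constant $c$. A walk or set is small if it has a small number of tiles. Each lemma asserts that, given the exponents of its data, there is an exponent for its conclusion. The lemmas are composed only boundedly many times. We choose $R=m^C$ last, larger than all small quantities that occur.

> **Standing hypothesis (Sections 2–5).** No two legal walks contained in $B_R$ conflict.

Let $A$ be the union of these walks. It is consistent and contains every small legal walk. We shall deduce that $\mathcal T$ is directed.

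When we concatenate walks, each is translated to start on the last tile of the preceding one. The *vector* of a walk is its total displacement. A small path $q$ with equal end types and nonzero vector is *pumpable* if $aqqq\cdots$ is legal for some small legal walk $a$ ending at the first tile of $q$. A path is *$v$-free* if no two of its cells differ by a nonzero integer multiple of $v$.

Besides the Jordan curve theorem, we use two classical facts.

- **Chords [5].** A planar arc containing two points that differ by $kv$, for an integer $k\ge1$, contains two points that differ by $v$.
- **Small solutions [10].** If a system of boundedly many linear equations in boundedly many unknowns, with small integer coefficients and constants, has a solution in $\mathbb N$, then it has a small one.

**Lemma 1.**

(a) *Let $Z$ be a small connected consistent set that avoids the cells of $\sigma$, and let $y\in Z\cap A$. Suppose that for each other cell $x$ of $Z$, some small legal walk reaches $y$ and avoids $x$. Then $Z\subseteq A$.*

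(b) *Let $\Pi$ be a half-plane disjoint from $\sigma$. Let $q\subseteq A$ be a small path in $\Pi$ with equal end types, whose vector $w$ points into $\Pi$. Suppose its last tile can be reached by a small legal walk avoiding any other prescribed cell of $\Pi$. Then $q$ is pumpable.*

*Proof.* (a) Induct along a path in $Z$ from $y$. To place its next tile in cell $x$, reach $y$ while avoiding $x$, and then follow the path.

(b) If $q,\dots,q+kw$ lie in $A$, apply (a) to the translate of their union by $w$. Thus $q+kw\subseteq A$ for all small $k$. Distant translates meet neither each other, nor $\sigma$, nor a fixed small walk to $q$. ∎

A *standard walk* is a legal walk $ap^kbq^lc$, where $a,p,b,q,c$ are small, $k,l$ are arbitrary, and the vectors of $p,q$ are linearly independent. Either repeated block may be absent. The last tile of a standard walk is a *standard tile*.

For a lattice $\Lambda$, tiles *agree modulo $\Lambda$* if any two of them in congruent cells have the same type.

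**Lemma 2.** *Every standard walk belongs to a family $ap^kbq^lc$ with small blocks that is legal for all $k,l\ge0$ and uses no new repeated block. If $\Lambda$ has small generators and the tiles of small legal walks agree modulo $\Lambda$, then so do all standard tiles. In particular, the standard tiles are consistent.*

*Proof.* By linear independence, once both exponents exceed a small threshold, different blocks can overlap only near their junctions. Legality is then independent of the exponents, so we absorb the threshold number of repetitions into the fixed blocks. If an exponent is below the threshold, absorb that whole repetition and argue again.

The ends of a family form a set $z+\mathbb Nu+\mathbb Nv$ with small data. If two such sets meet modulo $\Lambda$, they do so at small exponents. For the last assertion take $\Lambda=\{0\}$. ∎

It therefore suffices to prove that every producible tile is standard.

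## 3. A polynomial pumping lemma

**Proposition 3.** *Let $r,M$ be small, with $\sigma\subseteq B_r$. There is a small $N$ with the following property. Let $P$ be a producible path, stopped when it first reaches the boundary of $B_N$. Let $P_0$ be its initial part up to its first exit from $B_r$. Then there is a small producible path $P^*$ beginning with $P_0$ such that:*

1. *$P^*$ contains a pumpable path $q$ whose vector $w$ has $|w|\ge M$. The translates $q+kw$, $k\ge0$, avoid $\sigma\cup P_0$.*
2. *$P$ and $P^*$ lie in a small subgraph of $A$ in which every block (maximal 2-connected subgraph or bridge) contains an edge of $P$.*
3. *Given $u$ with $0<|u|<M$, we can arrange that either $w$ is not parallel to $u$, or $P^*\setminus P_0$ has $M$ tiles on one straight line parallel to $u$.*

We draw paths as polygonal curves and freely rotate or reflect the system. A *column* is a vertical line with half-integer abscissa. A *crossing* is an edge that crosses a column.

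### 3.1 Frames

A *frame* consists of a subcurve $Q$ of a producible path and two disjoint rays. The curve starts at the midpoint of an eastward edge, and the initial ray runs south from there. We use two kinds of terminal ray:

- **Kind E:** it runs east from the last tile of $Q$.
- **Kind N:** $Q$ ends at the midpoint of a crossing in its starting column, and the ray runs north from there.

The rays must meet the seed and the path up to the end of $Q$ only at their origins. Let $U$ be the open region on the right of the resulting bi-infinite curve. The seed and the part of the path before $Q$ lie on the left.

A *detour* is a path that joins two tiles of $Q$ and otherwise runs in $U$. The standing hypothesis gives:

> (★) Suppose a small path leaves a tile of $Q$ into $U$ and first meets the frame again in a later cell of $Q$. Then it has the type of $Q$ in that cell, so it yields a detour.

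Suppose the seed and the path lie in $B_Y$, where $Y\ge N$ is small. *Tighten* the frame by repeatedly rerouting $Q$ along detours contained in $B_{6Y}$. This terminates, because $U\cap B_{6Y}$ loses area at each step. Each step adds a path with distinct ends on the current path, so property 2 is preserved.

If the resulting $Q$ leaves $B_{2Y}$, the proposition follows. Indeed, $Q$ then has a subpath penetrating to depth $Y$ into a half-plane $\Pi$ disjoint from $B_Y$. For $N>2nM^2$, this subpath has $M$ tiles of one type whose successive depths increase by at least $M$. (We may assume $M\ge2$.) Each of these tiles can be reached forwards along $Q$, or along the old path to the end of $Q$ and then backwards. Inside $\Pi$ the two routes share only that tile. Lemma 1(b) makes the subpath between any two of these tiles pumpable, giving properties 1 and 3.

From now on we may therefore assume that each tightened frame has $Q\subseteq B_{2Y}$ and no detour in $B_{6Y}$.

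### 3.2 Choosing a frame

Assume that $P$ ends at abscissa $N$, where $N>8r$. Put
$$D_0=16n(M+500),\qquad W=\frac{N}{200nD_0^2}.$$

The *span* of a path in a column $c\in[N/4,N/2]$ is its part between its lowest and highest crossings in that column. If these crossings differ, the span and the two outward vertical rays form, after reflections, a frame of kind N. Call the span *wide* if this frame reaches at least $W$ east of its column.

If the earlier of the two crossings points west, the seed is on the east side of the bi-infinite curve. The span must then pass west of the origin, so it is wide.

Thus in a span that is not wide, the earlier crossing points east. The preceding part of the path is on the west side, so the whole path up to the later crossing has $x<c+W$. The later crossing also points east, because the path goes on to abscissa $N$.

If $P$ has no wide span, form the frame of kind E that starts at its lowest crossing in the first of these columns and ends at its last tile. Tighten this frame. If either the original or the tightened path has a wide span, tighten the frame of that span instead.

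We obtain a tightened frame with $Q\subseteq B_{4N}$, starting in a column $c_0$, in one of two situations.

- **I.** The frame has kind E. Let $J$ be the set of columns in $(c_0,N/2]$. For $c\in J$, the path up to its lowest crossing in column $c$ has $x<c+W$.
- **II.** The frame has kind N and reaches abscissa $c_0+W$. Tightening preserves this because it shrinks $U$. Let $J$ be the set of columns in $(c_0+W/4,c_0+W/2]$.

Let $z_0$ be an eastmost tile of $Q$, chosen to be its last tile if possible. The east ray from $z_0$ either runs in $U$ or is the terminal ray.

### 3.3 Pairs of crossings

For $c\in J$, let $\ell_c$ be the south ray from the midpoint of the lowest crossing of $Q$ in column $c$. This ray runs in $U$, so the crossing points east.

Disjoint rays running from $Q$ to infinity in $U$ start along $Q$ in their counterclockwise order at infinity. Hence these crossings occur in order of increasing $c$, and all precede $z_0$. Let $S_c$ be the part of $Q$ from the origin of $\ell_c$ onwards.

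A *pair* consists of columns $c<c'$ in $J$ whose lowest crossings lead into tiles of the same type. Let $v=(d,e)$ be the displacement between these crossings, let $p$ be the part of $Q$ between them, and put
$$h(x,y)=dy-ex.$$
The function $h$ is invariant under translation by $v$. As a path of tiles, $p$ runs between the two tiles of equal type.

The curves $S_c+v$ and $S_{c'}$ agree, with types, up to a last tile $s$. The part of $S_c$ up to $s$ is the *run* of the pair. It is an initial part of $p^\omega=ppp\cdots$. The tile $z_0$ comes after $s-v$, because $z_0+v\notin Q$.

If $s$ is not the last tile of $Q$, the two next tiles occupy different cells, since otherwise they would conflict. There are two cases.

- The pair is *forward* if $S_c+v$ turns to the right of $S_{c'}$. Its *offshoot* is the rest of $S_c+v$, which enters $U$ at $s$.
- Otherwise the pair is *backward*. Its offshoot is the rest of $S_{c'}-v$, which enters $U$ at $s-v$.

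**(P1)** *The offshoot does not meet $Q$ again before meeting the terminal ray.*

The offshoot lies in $B_{6Y}$. It avoids $\ell_{c'}$ in the forward case and $\ell_c$ in the backward case. By simplicity it also avoids the common initial part of the two curves. A first return to $Q$ would therefore be at a later cell, and (★) would give a detour.

**(P2)** *For a backward pair, no point after $s$ maximizes $h$ on $S_c$.*

The offshoot lies strictly west of $z_0$. By (P1), it stays in the part of $U$ between $\ell_c$ and the east ray from $z_0$. The north ray from any of its points after the first must therefore meet $S_c$. This fails at $z-v$ if $z$ maximizes $h$.

**(P3)** *If a later pair $(t,t+d)$ has the same vector $v$, then it lies in the run and spans exactly one period.*

Suppose its second crossing comes after $s$. A backward offshoot would contain its first crossing, contradicting (P1). A forward offshoot must reach $z_0+v$, so by (P1) it must cross $\ell_{t+d}$ strictly below $Q$. Translating by $-v$ gives a crossing of $Q$ below the lowest crossing in column $t$, which is impossible. So the second crossing lies in the run, and the edge one period before it is the first crossing.

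**(P4)** *Let the pair be forward. Suppose $p^\omega$ avoids the terminal ray, or avoids a ray in $U$ that starts on $Q$ after $s$. Then $p^\omega$ is simple and stays in $U$ after $s$. In particular, $p$ is pumpable.*

The curve $p+v$ consists of part of $Q$, possibly followed by part of the offshoot. By (P1), the set $\ell_c\cup p$, with its final point removed, is disjoint from its translate by $v$. By the chord theorem, all its translates by multiples of $v$ are disjoint. So $p^\omega$ is simple and never recrosses $\ell_{c'}$.

After $s$, it enters $U$ and cannot leave through the terminal ray. A first return to $Q$ would give a detour by (★). That detour would lie in $B_{6Y}$, because $p+kv$ can meet $B_{2Y}$ only if $|kv|\le4Y$.

**(P5)** *If $|v|\le D$ and the run contains $pp$, then $\bigcup_{k\in\mathbb Z}(p+kv)$ is simple and $p$ has horizontal width $O(nD^4)$.*

As in (P4), the translates of $\ell_c\cup p$, with final points removed, are disjoint. Let $V$ be the part of $U$ between $\ell_c$ and $\ell_{c'}$. Let $h_0$ be the value of $h$ at the origins of these rays, and let $z$ maximize $h$ on $p$.

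For a half-integer $\eta\in(h_0,h(z))$, let $x_\eta$ be the eastmost point of level $\eta$ on the part of $p$ before $z$. The ray from $x_\eta$ in direction $v$ avoids that part of $p$, the ray $\ell_c$, and the north ray from $z$. It therefore leaves $p$ on the right and enters $V$.

This ray meets $Q$ at $x_\eta+v$ at the latest. So it first leaves $V$ within distance $D$, at a point $y_\eta$ of $p$ after $z$. The segment $[x_\eta,y_\eta]$ and the part $p_\eta$ of $p$ between its ends bound a region in $V$.

Label $\eta$ by the type of the first tile of $p_\eta$ and by the positions of $x_\eta,y_\eta$ relative to that tile. There are $O(nD^3)$ labels. Suppose two levels have the same label, and superimpose their segments. The two curves begin with the same tile and end along the same edge. They differ, because they rise to different heights above the segment.

At their first difference they enter different cells, since there is no conflict. The one that turns right enters the region bounded by the other. It cannot cross the segment, so it meets the other again. By (★) this gives a detour, a contradiction. Hence $h(z)-h_0=O(nD^3)$.

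Every crossing of $p$ in a column $c+kd$ has level in $[h_0,h(z)]$, because $p$ avoids the translated rays. Apart from the two end crossings, these crossings are distinct modulo $v$. There are therefore $O(nD^3)$ of them, which gives the width bound.

### 3.4 Counting

Put $\lambda=|J|$ and $\kappa=M+100N/\lambda$. Call a pair *steep* if $e\le-\kappa d$.

**Suppose there is a steep pair.** We find a tile $z$ after $p$ such that $h(z)>\max_p h$ and the east ray from $z$ runs in $U$ or is the terminal ray.

In Situation I take $z=z_0$. This works because $p$ has $x<3N/4$ and ordinates vary by at most $8N$. In Situation II, every maximizer of $h$ on $S_c$ has abscissa at least $c_0+W-8N/\kappa>c'$. Its east ray runs in $U$, so it comes after $p$. Take any such maximizer.

The run does not contain $z$, and (P2) shows that the pair is forward. The curve $p^\omega$ avoids the east ray from $z$, so (P4) applies. The slope of $v$ has absolute value at least $M$, so $|v|\ge M$ and $v$ is not parallel to $u$. Take $q=p$.

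**Suppose there is no steep pair.** Some type follows the lowest crossing in at least $\lambda/n$ columns of $J$. Consecutive such columns give at least $\lambda/(2n)$ pairs, with $\sum d\le\lambda$ and $\sum e\le8N$. Since each $e>-\kappa d$,
$$\sum|v|\le\lambda+8N+2\kappa\lambda\le4\kappa\lambda.$$
At least half of these pairs have $|v|\le D:=16\kappa n$. Some vector therefore occurs at least
$$K=\frac{\lambda}{12nD^2}$$
times. By (P3), the first pair with this vector has a run of at least $K$ periods.

In both situations $D$ has a small bound independent of $N$, and $\lambda$ grows linearly in $N$. Choose $N$ small but large enough that $K\ge M+3$ and the width bound in (P5) is less than $W/4$.

In Situation I we have $D\le D_0$ and $K\ge3W$. All periods beyond the run lie east of $c+W$, so they avoid the seed and the earlier path. Since $p^\omega$ is simple, $p$ is pumpable.

In Situation II, $p^\omega$ stays east of $c_0+1$ (enlarging $N$ if necessary). So the run ends before the last tile of $Q$, and $p^\omega$ avoids the terminal ray. Suppose the pair were backward. By (P2) and periodicity, some tile $z$ of the second period would maximize $h$ on $S_c$. Its north ray avoids $S_c$ and lies east of the terminal ray, so it leaves $Q$ on the right. But it leaves the simple eastward curve $\bigcup_k(p+kv)$ on the left. The two curves coincide near $z$, a contradiction. So the pair is forward, and (P4) applies.

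In both situations take $q=p^M$. It contains $M$ tiles on a line parallel to its vector. This proves Proposition 3. ∎

## 4. Periodic lines

A *line* with vector $v$ is a bi-infinite path $\rho$ satisfying $\rho_{i+\ell}=\rho_i+v$, with types, for some small $\ell$. It is *rooted* if a small producible path, its *root*, followed by a tail of $\rho$ is a producible path.

If $q$ is pumpable with vector $v$, then $q+\mathbb Zv$ contains a rooted line with vector $v$. To obtain it, lift a simple noncontractible cycle in the image of $q$ on the cylinder $\mathbb R^2/\mathbb Zv$.

An *exit* of $\rho$ is a path that starts at a tile of $\rho$, its *foot*, and uses no other cell of $\rho$. An *arc* is a path that joins two tiles of $\rho$ and uses no other cell of $\rho$. An arc *spans* the tiles of $\rho$ strictly between its ends.

If $\rho$ is rooted, any small exit can be translated along $\rho$ until it avoids the root and the seed. It then lies in $A$. Thus **the small exits of a rooted line are mutually consistent**.

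Given a small threshold $L$, call a rooted line *fat* if each of its tiles is spanned by an arc of length at most $L$. Otherwise it is *thin*. For a thin line, fix a tile $g$ spanned by no such arc, and call the tiles of $g+\mathbb Zv$ its *gates*.

Whenever we use thinness, $L$ is taken larger than the small lengths occurring in the argument. None of those lengths depends on $L$. Section 5 fixes the thresholds. Conclusions about exits and tracks apply equally to translates of a rooted line.

**Lemma 4.** *Every small exit of a thin line is $v$-free. If its foot is $\rho_i$ and its last cell is adjacent to $\rho_j$, then $|i-j|\le\ell$.*

*Proof.* If an exit $E$ meets $E+kv$ with $k\ne0$, then $E\cup(E+kv)\cup(E+2kv)$ contains a small arc spanning a gate.

If $|i-j|>\ell$, extend $E$ geometrically to $\rho_j$. This curve and its translate by $v$ lie on the same side of $\rho$ and have interleaved ends. They must meet, contradicting the first assertion. ∎

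A thin line is *controlled* if every exit that ends next to it is small. A *track* is a path that starts at a gate $g_0$, passes through the next two gates $g_1,g_2$, and is consistent with the line up to $g_2$. It may then continue arbitrarily.

**Lemma 5.** *Let $Z$ be a track of a thin line $\rho$, and let $G\supseteq Z$ be a consistent set. Assume that $G$ is small or that $\rho$ is controlled.*

(a) *$Z$ is consistent with $\rho$. It visits consecutive gates $g_0,\dots,g_k$ in order, with small pieces between them. After $g_k$ it consists of a small piece followed by an exit.*

(b) *For $2\le i<k$, the gate $g_i$ separates $g_{i-1}$ from $g_{i+1}$ in $G$.*

(c) *If $k\ge5$, every path in $G$ that visits $g_2,g_3,g_4$ in order is a track from $g_2$ onwards.*

*Proof.* (a) While $Z$ is consistent with $\rho$, it moves between tiles of $\rho$ by small arcs, so it cannot skip a gate. If its latest gate is $g_i$, it can meet $\rho$ only between $g_{i-1}$ and $g_{i+1}$ until it reaches $g_{i+1}$.

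Suppose a first mismatch occurs, with latest gate $g_i$. Then $i\ge2$, and by Lemma 4 the mismatch lies after $g_{i-2}$ on $\rho$. The part of $Z$ from $g_{i-2}$ to the mismatch is small and avoids $\rho$ before $g_{i-2}$. Translate it far enough along $\rho$, and reach it through the root and the tail. This gives a small conflict with $\rho$.

(b) Otherwise $G$ contains a path from the part of $Z$ after $g_i$ to the part before $g_i$, internally disjoint from $Z$. Following $Z$ and then this path, without its last tile, gives a track. By (a), the connecting path is consistent with $\rho$. Together with $Z$, it then contains an arc spanning $g_i$. This arc is small under either assumption, a contradiction.

(c) By (b), we may prefix the part from $g_2$ to $g_4$ by the part of $Z$ from $g_0$ to $g_2$ and obtain a path. Now apply (a). ∎

We record a consequence.

> **Transfer.** In Proposition 3, if $P^*$ contains a track through six consecutive gates of a thin line, then $P$ contains a track of that line.

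Indeed, by (b), the two edges of $P^*$ at each of $g_2,g_3,g_4$ lie in different blocks. By property 2, $P$ visits these gates. It visits them in order, because $P$ and $P^*$ have the same start. Now (c) applies.

**Lemma 6 (short periods).** *Let $q$ be pumpable with vector $w$, where $|w|\ge10n$. Suppose its line $\rho$ is thin and all arcs of $\rho$ are small. Then $\rho$ and its arcs contain a rooted line $\rho'$ with vector $w'$, where $w$ is a positive multiple of $w'$ and $|w'|\le n$. If $\rho'$ is thin, then $q$ contains a track through six consecutive gates of $\rho'$.*

*Proof.* Rotate so that $w_x\ge|w_y|$. Starting from $\rho$, repeatedly reroute along an arc on the right side of the current line, doing so in every period. Such an arc extends along the current line to an arc of $\rho$. It is therefore small and spans no gate of $\rho$, and its translates are internally disjoint. The line moves right within a strip of small width, so the process ends. The resulting rooted line $\rho'$ has no arc on its right.

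Among $n+1$ consecutive columns, two have lowest crossings of $\rho'$ that lead into the same type. Compare the forward tails from these crossings. If they differ, they do so within one period. As in Section 3.3, we obtain an offshoot that enters the right side of $\rho'$ and can first return only at a later cell.

After translation along the rooted line, a return within two periods would agree in type and give an arc on the right. So the offshoot avoids $\rho'$ for two periods. It then extends backwards to a small exit of $\rho$ that is not $w$-free, contradicting Lemma 4.

The two tails are therefore translates of each other. Their displacement is a period of $\rho'$, parallel to $w$, of norm at most $n$. Let $w'$ be the least period of $\rho'$.

The set $\rho'\cup(q+\mathbb Zw)$ is consistent, because it consists of tiles on small exits of $\rho$. It has a small number of tiles modulo $w$. If $\rho'$ is thin, Lemma 4 shows that all exits of $\rho'$ in this set are small. Hence each gate of $\rho'$ separates its two ends in this set.

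Join the first tile of $q$ to a tile $y$ of $\rho'$ by an exit. The translated exit joins the last tile of $q$ to $y+w$. So $q$ visits, in order, all gates strictly between $y$ and $y+w$. There are at least nine. ∎

Call a rooted line $\tau$ a *tooth* if there is a small vector $u$, not parallel to $\tau$, such that $\tau+ku$ is rooted for all small $k$ beyond some small bound.

**Lemma 7.** *All exits of a thin tooth are small.*

*Proof.* Let $w$ be its vector. Choose a small $j$ for which $\tau$ and $\tau\pm ju$ are disjoint, and translate so that all three are rooted. If a small exit of $\tau$ met $\tau\pm ju$, translation along $w$ would show that the types agree at the first meeting. Continuing along that line would give a small exit that is not $w$-free.

Thus small exits are $w$-free and stay between $\tau-ju$ and $\tau+ju$. That region has a small number of cells modulo $w$. Applying this to initial segments bounds the length of every exit. ∎

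If the line in Lemma 6 is a tooth, then so is the new line, since it consists of small arcs of the old one.

**Lemma 8.** *Suppose all rooted lines arising below are thin, and let $\rho$ be one of them, with vector $v$. Every exit of $\rho$ is either small, or consists of a small path followed by a track of a translate of a tooth $\tau'$. The vector of $\tau'$ has norm at most $n$ and is not parallel to $v$. In particular, $\rho$ is controlled.*

*Proof.* Take a sufficiently long, but small, initial part $E$ of the exit. It is $v$-free, so each cell of the root or seed lies on at most one translate $E+kv$.

We can therefore place $E$ so that it avoids the root and the seed and has its foot beyond the third gate of the rooted tail. The distance to this foot has a small bound independent of $E$. Let $P$ follow the root, the tail, and then $E$. Choose $B_r$ to contain the seed and everything up to the foot. Apply Proposition 3 with $u=v$.

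From the first gate of the tail, $P^*$ is a track of $\rho$. It visits at most one gate beyond the foot. Otherwise Lemma 5(b) and property 2 would put such a gate on $P$.

Hence, after the root, $P^*$ splits into a small number of exits, with a bound independent of $M$. Each is $v$-free, so it has at most $|v|$ cells on any straight line parallel to $v$. For a sufficiently large small $M\ge10n$, property 3 gives a pumpable path $q$ whose vector is not parallel to $v$.

Let $\tau$ be the line of $q$. By property 1, $P_0$ extends to a producible path ending in a tail of $\tau$. Only a small part of this path lies in a strip containing $\rho$, its root and the seed. By Lemma 5(a), the path ends with an infinite exit of $\rho$. Sufficiently distant translates of this exit along $v$ avoid the root and the seed. So $\tau$ is a tooth.

Lemmas 7 and 6 and the transfer principle now give a track of a tooth $\tau'$ in $E$. By Lemmas 7 and 5, any continuation of $E$ passes successive gates of $\tau'$, with small pieces between them and after the last one. An exit longer than a small bound therefore ends far from $\rho$. ∎

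## 5. Every producible tile is standard

Choose a small $L_0$ exceeding all sizes needed in Section 5.1. Consider rooted lines whose root and period have length at most $L_0$, with threshold $L_0$. If all are thin, Section 5.1 applies.

Otherwise fix a fat one. Choose a small $L_1$ exceeding all sizes needed in Section 5.3 for this line. Consider the rooted lines not parallel to it whose root and period have length at most $L_1$, with threshold $L_1$. If one is fat, Lemma 9 applies to the whole plane. If all are thin, Section 5.3 applies.

### 5.1 No fat line

Let $P$ be a producible path. If it is small, it is standard. Otherwise apply Proposition 3 with $M=10n$, and then Lemmas 8 and 6 and the transfer principle. After a small initial part, $P$ is a track of a line $\rho'$ whose vector has norm at most $n$.

Apply Lemmas 8 and 5 to $\rho'$. They show that $P$ consists of at most five parts:

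1. a small path;
2. small pieces joining consecutive gates of $\rho'$;
3. a small path;
4. small pieces joining consecutive gates of a nonparallel line $\tau'$;
5. a small path.

In parts 2 and 4, retain a sufficiently large small number of initial pieces. Replace each remaining piece by the corresponding period of its line.

The new tiles on $\rho'$ avoid the seed and part 1, and the rest of $P$ is consistent with $\rho'$. The new tiles on $\tau'$ lie outside a strip containing the seed, $\rho'$, and parts 1–3. Parts 4 and 5 are consistent with $\tau'$. The new walk is therefore legal and standard, and it has the same last tile as $P$.

### 5.2 Periodic regions

**Lemma 9.** *Let $\Lambda$ be generated by the vector of one fat line, or by the vectors of two nonparallel fat lines. Then standard tiles agree modulo $\Lambda$. If a set of cells $\Sigma$ meets only a small number of classes modulo $\Lambda$, every tile of every producible path in $\Sigma$ is standard.*

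*Proof.* Let $\rho$ be fat, with vector $u$, and let $y$ lie on its rooted tail. Let $Z\subseteq A$ be a small connected set containing $y$. For sufficiently large small $k$, the set $Z+ku$ is far from the root and the seed. We can reach $y+ku$ while avoiding any other prescribed cell of $Z+ku$: follow $\rho$, using an arc to bypass that cell if necessary.

Lemma 1(a) gives $Z+ku\subseteq A$. Applying this to each generator shows that small legal walks agree modulo $\Lambda$. By Lemma 2, so do standard tiles.

Let $\beta$ be the union of the $\Lambda$-translates of all legal walks up to a sufficiently large small length. It is consistent. For each generator $u$, it contains a small walk from a seed tile to its translate by $u$, made of the root, a period, and the translated root in reverse. Every tile of $\beta$ is thus the end of a standard walk inside $\beta$.

We show by induction that a producible path $P$ in $\Sigma$ lies in $\beta$. Let its next tile $t$ occupy cell $x$ and follow $z\in\beta$. Take a standard walk to $z$ in $\beta$. If it avoids $x$, append $t$.

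Otherwise let $y$ precede the first visit of this walk to $x$. Both $y$ and $z$ connect to the seed in $\beta-x$. Add the edge $zx$ to the plane graph $\beta$ if it is absent. There is then a cycle through $y,x,z$. The boundaries of the faces at $x$ inside this cycle contain a walk from $y$ to $z$ that avoids $x$.

Each of these faces is disjoint from its $\Lambda$-translates. This is clear if it lies in a bounded face of $\beta$. Otherwise it is the bounded piece cut from an unbounded face by the new edge. Two such pieces are disjoint or nested, and distinct translates cannot be nested.

The convex hull of $\beta$ has small area modulo $\Lambda$. So these faces have small area, and the walk from $y$ to $z$ is small. Follow the standard walk to $y$, then this walk, and append $t$.

In both cases $t$ is standard, so the tiles of $P$ up to $t$ agree modulo $\Lambda$. Repeatedly delete the part between two congruent tiles and translate the remainder. This gives a legal walk to a translate of $t$ whose length is at most the number of classes in $\Sigma$. Hence $t\in\beta$. ∎

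With two nonparallel fat lines, take $\Sigma=\mathbb Z^2$, and we are done.

### 5.3 One fat direction

Let $\rho$ be fat with vector $u$, and suppose the nonparallel lines arising below are thin. Define the *height* of a cell $x$ as $|\det(u,x)|$. Let $H_0$ bound the heights of $\rho$, its root and the seed. The seed is joined to each translate $\sigma+ju$ by a repeated small walk of height at most $H_0$. Call this a *low walk*.

A $u$-free path of small height is small. We can therefore choose a small $r$ with the following property. Before leaving $B_r$, every $u$-free path from the seed has a subpath $q_0$ with equal end types, lying in one of the two half-planes of height greater than $H_0$, whose vector points into that half-plane and has norm at least $10n$. Take $M=10n+|u|+1$ and the corresponding $N$ from Proposition 3.

Let $H$ be a sufficiently large small number. A producible path of height less than $H$ is covered by Lemma 9. Otherwise let $t$ be the first tile of the path $P$ with height at least $H$. By Lemma 9, we can erase loops modulo $u$ to obtain a $u$-free producible path $\bar P$ ending at a translate $t-ju$. It leaves $B_N$. Apply Proposition 3 to its initial part.

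**The resulting $P^*$ contains a pumpable path whose vector is not parallel to $u$ and has norm at least $10n$.** By property 3, we need only consider the case where $P^*$ is not $u$-free. Let $b=a+iu$ be its first tile congruent to an earlier tile $a$. It comes after $q_0$. There are two small legal routes to the end of $q_0$:

- follow $P^*$;
- take a low walk to $\sigma+iu$, follow $P^*+iu$ to $b$, and return along $P^*$.

The second is legal by agreement modulo $u$. Above height $H_0$ the routes share only their endpoint, by the choice of $b$. Lemma 1(b) makes $q_0$ pumpable, as required.

The line of this pumpable path is a tooth, because agreement modulo $u$ lets us reach its translates by low walks. Lemmas 7 and 6 and the transfer principle show that $\bar P$ contains a track of a tooth $\tau'$ with vector of norm at most $n$. The track starts in $B_N$, and the bounds on $\tau'$ and its exits do not depend on $H$. Choose $H$ so large that this track must pass six consecutive gates above height $H_0$.

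Consider the union of the seed, the part of $P$ up to $t$, the path $\bar P+ju$, and a low walk joining their starts. It is consistent. Lemma 5(b) forces $P$ through three consecutive gates of $\tau'+ju$. By Lemma 5(c), $P$ is a track of this line from a point before $t$ onwards.

Consequently, either all of $P$ has small height and Lemma 9 applies, or $P$ has a gate $g$, a small number of steps after $t$, beyond which both $P$ and the line stay higher than all of $\bar P$.

In the latter case, follow the low walk, then $\bar P+ju$, then $P$ from $t$ to $g$. Continue along the line to the last gate of $P$, and finish along $P$. The portion up to $g$ is consistent with the seed and with itself by Lemma 9. The remaining portion is higher than the low walk and $\bar P+ju$, and it is consistent with $P$ after $t$ by Lemma 5(a). This is a standard walk to the last tile of $P$.

Every producible tile is therefore standard in all three cases.

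## 6. Proof of the theorem

**Part 1.** If there is no conflict in $B_R$, Section 5 and Lemma 2 show that there is no conflict anywhere.

**Part 2.** Let $\mathcal T$ be directed. By Lemma 2, $\alpha$ is a union of families $z+\mathbb Nu+\mathbb Nv$ with small data, each of a single type. The repeated blocks obtained from thin lines have vectors of norm at most $n$. It remains to shorten the vectors that come from fat lines.

Let $\rho$ be fat with vector $u$. By Lemma 9, $\alpha+\mathbb Zu$ is consistent. It is also connected, so it equals $\alpha$.

Suppose $y,y'\in\rho$ have the same type, and let $Z\subseteq\alpha$ be finite and connected with $y\in Z$. For large $k$, the argument at the start of Lemma 9 grows $Z+(y'-y)+ku$ from $y'+ku$. No size restriction is needed now that $\mathcal T$ is directed. Thus $Z+(y'-y)\subseteq\alpha$. By symmetry, $y'-y$ is a period of $\alpha$.

From the type sequence of one period of $\rho$, repeatedly delete a subwalk of length at most $n$ with equal end types. The vector of each deleted walk is a difference $y'-y$ as above, minus previously deleted vectors. Hence $u$ is a sum of periods of $\alpha$ of norm at most $n$.

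If $\alpha$ has two independent periods of norm at most $n$, every tile is reached by a standard walk that repeats small paths with these vectors or their negatives. Otherwise $u$ is a multiple of a period $u'$ of norm at most $n$. We then replace the repeated low walk by repetitions of a small path from a seed tile to its translate by $\pm u'$. All these walks lie in $\alpha$, so they are legal. Lemma 2 now gives part 2.

**Part 3.** Grow any maximal assembly $A'$ inside $B_R$. A conflict exists in $B_R$ exactly when there are a tile $z\in A'$, a neighbouring non-seed cell $x\in B_R$, and a type different from $A'(x)$ that binds to $z$ at $x$, such that $z$ is connected to the seed in $A'-x$. Sufficiency is immediate. For necessity, take the first tile at which a legal walk leaves $A'$. This is the usual test for unique assembly [1], and it takes polynomial time. By part 1, it decides directedness.

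Suppose the system is directed. A tile at small distance from the origin has small exponents in its standard family. So we can compute $\alpha$ on any small box by growing inside a larger small box.

Choose small numbers $L\ll L'$. Consider $u,v$ of norm at most $n$ that are independent or have $v=0$. Compute
$$F_{u,v}=\{z\in\alpha\cap B_L:\ z+ku+lv\in\alpha\text{ for all }0\le k,l\le L'\},$$
where membership includes the tile type. Output:

- every single tile in $B_L$;
- $z+\mathbb Nu$, if the component of $z$ in $F_{u,0}$ contains two tiles $y,y+u$;
- $z+\mathbb Nu+\mathbb Nv$, if the component of $z$ in $F_{u,v}$ contains two tiles $y,y+v$ for which $y+\mathbb Nu$ was output.

For $L$ large enough, every family from part 2 is output, because its blocks supply the required connections.

Conversely, for any output family, take the indicated translates of the one or two components involved, together with the seed and a small legal walk reaching them. Their union is connected. By linear independence, any overlap in it is a translate of an overlap with exponents at most $L'$, where all tiles belong to $\alpha$. The union is therefore consistent, hence producible, hence contained in $\alpha$. The output describes $\alpha$ exactly. ∎

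## References

1. L. Adleman, Q. Cheng, A. Goel, M.-D. Huang, D. Kempe, P. Moisset de Espanés and P. Rothemund. Combinatorial optimization problems in self-assembly. *STOC*, 2002.
2. M. Cook, Y. Fu and R. Schweller. Temperature 1 self-assembly: deterministic assembly in 3D and probabilistic assembly in 2D. *SODA*, 2011.
3. D. Doty, M. Patitz and S. Summers. Limitations of self-assembly at temperature 1. *Theoretical Computer Science* 412, 2011. arXiv:0903.1857.
4. J. Durand-Lose, H. J. Hoogeboom and N. Jonoska. Deterministic 2-dimensional temperature-1 tile assembly systems cannot compute. arXiv:1901.08575.
5. H. Hopf. Über die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege. *Commentarii Mathematici Helvetici* 9, 1937.
6. S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. *ICALP*, 2026. arXiv:2405.18630.
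7. P.-É. Meunier and D. Regnault. Directed non-cooperative tile assembly is decidable. *DNA 27*, 2021. See also arXiv:2011.09675.
8. P.-É. Meunier, D. Regnault and D. Woods. The program-size complexity of self-assembled paths. *STOC*, 2020. arXiv:2002.04012.
9. P.-É. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. *STOC*, 2017. arXiv:1702.00353.
10. C. Papadimitriou. On the complexity of integer programming. *Journal of the ACM* 28, 1981.
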